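# On an entropy rule for the breakdown of the shear modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field arguments attribute the glass transition to the elastic dipole interaction between double wells. They place the breakdown of the shear modulus where the relaxation strength of the isolated wells reaches 1/3 or 1. We treat the problem without a mean-field approximation, on a three-dimensional elastic lattice with equilibrated residual stresses. For a dipole energy $E_d\gg k_BT$, we prove that the modulus keeps its full value while the entropy of the mobile wells stays below $\frac32k_B\ln(E_d/k_BT)$ per cell, and that it collapses above this value. The bounds hold for the jump dynamics of arbitrarily large samples. The relaxation strength of the isolated wells at the collapse tends to zero, and the size of the smallest relaxing region diverges as the inverse excess entropy. In the opposite limit of weak dipoles, the compliances add and there is no breakdown.

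PACS numbers: 64.70.Pf, 62.40.+i

---

In 1969, Goldstein [1] described the flow of a supercooled liquid as a sequence of thermally activated jumps between the minima of an energy landscape. The simplest version of this idea, an ensemble of independent double wells, accounts for the mechanical loss of glasses at low temperatures [2]. But a jump changes the shape of a small region and strains its surroundings [3]. The wells therefore interact through their elastic dipoles.

Buchenau [4,5] proposed that this interaction is enough to turn the secondary relaxations into the glass transition. Let $f_0(V)dV$ be the fraction by which the wells with barriers in $dV$ would lower the infinite frequency shear modulus $G$ if they did not interact, and put $F(V)=\int_0^Vf_0$. At the time $t=\tau_0\exp(V/k_BT)$, the two mean-field treatments of ref. [5] give

$$G(t)/G=(1-3F)^{1/3}\qquad\text{and}\qquad G(t)/G=1-F.\tag{1}$$

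The first, the shear modulus approach, puts the breakdown at the Maxwell barrier $V_M$ with $F(V_M)=1/3$. The second, the shear compliance approach, puts it at $F(V_M)=1$. The first was preferred because it describes the data better.

Later work attributes the asymmetry of the wells to elastic misfit [6], takes the compliances to be additive [7], and connects flow with a critical density of structural states of an embedded region [8]. A jump of the modulus appears in a cavity approximation for built-in stresses [9]. There are also effective medium theories [10], and elastoplastic models studied by simulation or in mean field [11]. Closest to the model below are networks of two-state springs, whose thermodynamics depends on the number of self-stresses [12] and whose stress-free states are limited by compatibility [13]. The idea that a rearranging region needs a minimum entropy goes back to Adam and Gibbs and underlies the mosaic picture [14]. To our knowledge, none of these works proves that the interaction destroys the modulus of a three-dimensional system, or where it does so.

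Here we prove both for a lattice model, in the limit of strong dipoles. We borrow three ideas. An equilibrated disordered system can be read as an inference problem, whose mean-field version has a first-order transition [15]. Nearly vanishing signed sums of random vectors can be counted by their first two moments [16]. And a modulus can be bounded from above by clamping blocks of the sample [17].

Consider a periodic lattice of $N=L^3$ cubic cells $n$ of volume $\Omega$, with displacements $u$ at the corners $n+\{0,1\}^3$. Let $T_\alpha$ be the shift along the axis $\alpha$. The strain of a cell is the usual average over its edges [18],

$$(Du)_{\alpha\beta}=\tfrac12(D_\alpha u_\beta+D_\beta u_\alpha),\qquad D_1=\tfrac14(T_1-1)(T_2+1)(T_3+1),\tag{2}$$

with $D_2,D_3$ obtained cyclically. Strains are measured in units of $(k_BT/G\Omega)^{1/2}$. For symmetric tensors we write $p\cdot q=p:\mathsf M:q/G$ and $|p|^2=p\cdot p$, where $\mathsf M$ is the isotropic, positive definite tensor of elastic constants. For fields, $\langle p,q\rangle=\sum_np(n)\cdot q(n)$, with norm $\|p\|$.

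Let $H$ be the space of fields orthogonal to all $Du$, that is, those whose stress is in mechanical equilibrium. Let $\Pi$ be the orthogonal projection on $H$. In units of $k_BT$, an eigenstrain field $p$ has the energy $\min_u\frac12\|p-Du\|^2=\frac12\|\Pi p\|^2$. This expression contains the full long-range dipole interaction.

Each cell holds a number of double wells, called centers. Center $i$ has the states $s_i=\pm1$ and contributes the eigenstrain $s_i\lambda_i$ to its cell. The dipoles $\lambda_i$ are independent centered Gaussian tensors with

$$\mathbb E\,(q\cdot\lambda_i)^2=a^2|q|^2,\qquad a^2=E_d/k_BT.\tag{3}$$

This defines the dipole energy $E_d$. The symbol $\mathbb E$ averages over all random quantities. To $P=\sum_is_i\lambda_i$ we add a frozen background eigenstrain $b$, left by slower processes. The energy is $\frac12\|z\|^2$ with $z=\Pi(b+P)$. As in ref. [6], the asymmetry of a well is entirely elastic.

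We assume that the sample is an equilibrated liquid. All values of $\Pi b$ are a priori equally likely, and the pair $(\Pi b,s)$ carries the Boltzmann weight. Changing variables from $\Pi b$ to $z$ shows that $z$ is a standard Gaussian vector in $H$, and that the $s_i$ are fair signs, independent of each other, of $z$ and of the dipoles. We can write $z=\Pi w$, where $w$ is standard Gaussian noise, independent from cell to cell. Such residual stresses are familiar from simulations of liquids [19]. At a given background, the $s_i$ can be strongly correlated.

The jump $\theta_i$ reverses $s_i$, changes $z$ by $-2s_i\Pi\lambda_i$ and changes the energy by some amount $\Delta_i$. Its rate is

$$\kappa_i=\tau_i^{-1}\min(1,e^{-\Delta_i}),\qquad\tau_i=\tau_0\exp(V_i/k_BT),\tag{4}$$

so the barrier $V_i$, a fixed number, is counted from the upper minimum.

Let $e$ be a shear with $|e|=1$, and let $\hat e\in H$ be the uniform field $e/\sqrt N$. The normalized macroscopic stress is $\sigma=\langle\hat e,z\rangle$. A small step strain shifts $z$ along $\hat e$ and multiplies the equilibrium density $\mu$ by $1+\mathrm{const}\cdot\sigma$. Hence

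$$g(t)\equiv G(t)/G=\mathbb E\,\sigma(t)\sigma(0).\tag{5}$$

The result consists of two bounds. In them and in their proofs, $C$ and $c$ denote positive constants which depend only on the number $r$ and on Poisson's ratio. Both bounds hold for all $a,L\ge C$ and all $t>0$.

**(i) Rigidity.** *Let $r<3$. Divide the centers into fast and slow ones, without regard to their dipoles. Suppose that each cell has at most $r\log_2a$ fast centers, and that $\sum1/\tau_i$ over its slow centers is at most $\Gamma$. Then*

$$g(t)\ge1-C/a-Ca^2\Gamma t.\tag{6}$$

**(ii) Collapse.** *Let $r>3$. Suppose that each cell has at least $r\log_2a$ centers with $\tau_i\le\tau$. Then*

$$g(t)\le Ca^{-c}+C/L+(\tau/t)^{1/2}\exp(Ca^2\ln^2a).\tag{7}$$

These bounds fix the Maxwell barrier. Let the barriers in each cell be $V_j=V_*\,v(j/\log_2a)$ for $1\le j\le r_1\log_2a$, where $r_1>3$ and $v$ is continuous and strictly increasing on $[0,r_1]$. Let $a$ and $L$ tend to infinity, with $V_*/(E_d\ln^2a)\to\infty$. The interaction is then strong compared with $k_BT$, but weak compared with the barriers. Take $t=\tau_0\exp(V/k_BT)$ at fixed $V/V_*$.

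If $V<V_*v(3)$, choose $r<3$ with $V<V_*v(r)$ and call the centers with $j\le r\log_2a$ fast. Then $a^2\Gamma t\to0$, and (6) gives $g\to1$. If $V>V_*v(3)$, choose $r>3$ with $V>V_*v(r)$. Then (7) gives $g\to0$.

Thus $V_M=V_*v(3)$. Let $\rho(V)$ be the number of centers per cell with barriers up to $V$, and $S(V)=k_B\rho(V)\ln2$ their entropy. To leading order, we obtain the *entropy rule*

$$\boxed{\,S(V_M)=S_M\equiv\tfrac32\,k_B\ln\frac{E_d}{k_BT}\,}\tag{8}$$

The rule has a simple meaning. A cell has six strain components and three displacements, and so three independent stresses. A jump changes each of them by an amount of order $a$, while thermal equilibrium tolerates a change of order one. A rearrangement of $M$ cells is therefore acceptable with a probability of about $a^{-3M}$, and there are $2^{\rho M}$ candidates. The proofs must turn this count into a statement on the macroscopic stress, uniformly in $L$.

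We first collect some standard consequences of detailed balance. For a function $X$ of the state and the dipoles, define

$$\mathcal D(X)=\tfrac12\sum_i\mathbb E\,\kappa_i(X\circ\theta_i-X)^2=\tfrac12\sum_i\frac1{\tau_i}\int\min(\mu,\mu\circ\theta_i)\,(X\circ\theta_i-X)^2.\tag{9}$$

The integral includes the sum over $s$ and the average over the dipoles. The autocorrelation of $X$ is a positive mixture of nonincreasing exponentials, with initial slope $-\mathcal D(X)$. Let $\sigma_t$ be the expected stress after the time $t$, as a function of the initial state. Then

$$\tfrac12\mathbb E[X(t)-X(0)]^2\le\min\{\mathbb EX^2,\ t\mathcal D(X)\},\tag{10}$$

$$g(t)=\mathbb E\,\sigma\sigma_t,\qquad\mathbb E\sigma_t^2=g(2t)\le g(t),\qquad\mathcal D(\sigma_t)\le1/t.\tag{11}$$

The rigidity bound (i) rests on three of Saint-Venant's compatibility conditions,

$$(Qp)_{\alpha\beta}=D_\beta^2p_{\alpha\alpha}+D_\alpha^2p_{\beta\beta}-2D_\alpha D_\beta p_{\alpha\beta},\qquad\alpha<\beta.\tag{12}$$

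Since the $D_\alpha$ commute, $QDu=0$, and so $Q\Pi=Q$. The value $(Qp)(n)$ involves only the cells $n+\{0,1,2\}^3$.

Let $A$ be a finite nonempty set of cells of the infinite lattice. The coefficient of $p_{\alpha\beta}(n)$ in $(Qp)_{\alpha\beta}(n)$ is $-1/8$. All other off-diagonal components in this expression belong to cells with a larger coordinate sum. Therefore the $3|A|$ values $(Qp)(n)$, $n\in A$, depend on the $3|A|$ off-diagonal components in $A$ through an invertible triangular matrix. Moreover, on the fields supported in $A$,

$$\operatorname{rank}Q\ge3|A|+3|A|^{2/3}.\tag{13}$$

To see this, let $Qp=0$. By triangularity, $p$ is determined by its $3|A|$ diagonal components. Summing $(Qp)_{12}$ along a line parallel to the first axis gives

$$(T_2-1)^2(T_3+1)^2\sum_{n_1}p_{11}=0.$$

The line sum has finite support as a function of $(n_2,n_3)$, so it vanishes. The same holds for $p_{22}$ and $p_{33}$ along their axes. This gives one independent condition for every axis-parallel line that meets $A$. By the Loomis-Whitney inequality [20], the sizes of the three coordinate projections of $A$ have a product of at least $|A|^2$. Their sum is therefore at least $3|A|^{2/3}$. The kernel has dimension at most $3|A|-3|A|^{2/3}$, which proves (13).

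To prove (i), we may take $2\le r<3$. Let $P_f$ be the eigenstrain of the fast centers. The field $y=z-\Pi P_f$ is unchanged by fast jumps, and

$$Q(y+P_f)=Qw.\tag{14}$$

We show that $P_f(0)$ can almost always be inferred from $Qy$ near the origin.

Let $W_k$ be the cube of cells with $\max_\alpha|n_\alpha|\le k$, and put $R=4J$, with $J$ to be fixed below. Choose a trial configuration $s'$ of the fast centers in $W_{R+2}$ for which all components of $Q(y+P_f')$ in $W_R$ have modulus at most $\ln a$. If there is none, choose any configuration. By (14), the true configuration passes this test except with probability $Ca^{-4}$. When it passes, the components of $Q\delta$ in $W_R$ are at most $2\ln a$ in modulus, where $\delta=P_f'-P_f$.

Let $A$ be the set of cells in which $s'$ differs from $s$. Suppose that $0\in A$, and put $m_j=|A\cap W_{4j}|$. If $J$ is large enough, depending only on $r$, there is a $j<J$ with

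$$m_{j+1}=m_j\qquad\text{or}\qquad3m_j-rm_{j+1}\ge4.\tag{15}$$

Indeed, otherwise $m_j\ge j+1$, and once $m_j\ge8/(3-r)$ we have $m_{j+1}>m_j(3+r)/2r$. Such exponential growth contradicts $m_j\le(8j+1)^3$.

There are at most $C$ choices of $j$ and of $A\cap W_{4j+4}$. For each, there are at most $a^{rm_{j+1}}$ choices of the reversed centers in these cells. For a fixed choice and fixed $s$, the tensors $\delta(n)$ in these cells are independent Gaussians, with variance at least $4a^2$ in every direction. If the test contains $k$ linearly independent conditions on them, it is met with probability at most $C(\ln a/a)^k$. The constant is uniform because only finitely many matrices occur.

In the first case of (15), $\delta$ vanishes in $W_{4j+4}\setminus W_{4j}$. The test then includes all nonzero components of $Q$ applied to the restriction of $\delta$ to $W_{4j}$, and (13) gives $k\ge3m_j+3$. In the second case, triangularity gives $k\ge3m_j$. In both cases, $k-rm_{j+1}\ge6-r$. Summing over the choices,

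$$\operatorname{Prob}(0\in A)\le C(\ln a)^C\,a^{-(6-r)}.\tag{16}$$

The error $|\delta(0)|$ is at most $2\sum|\lambda_i|$, summed over the fast centers of the cell. The $k$-th moment of this sum is of order $(a\ln a)^k$ for every fixed $k$. Since $6-r>3$, Hölder's inequality with a sufficiently high moment gives $\mathbb E|\delta(0)|^2\le C/a$.

A conditional mean is at least as accurate as any other estimate from the same data. Therefore

$$\xi_n=e\cdot P_f(n)-\mathbb E\big[e\cdot P_f(n)\,\big|\,\lambda,\ Qy\text{ on }n+W_R\big]\tag{17}$$

satisfies $\mathbb E\xi_n^2\le C/a$. Given the dipoles, $\xi_n$ has mean zero. By (14), it depends only on $w$ and $s$ in $n+W_{R+2}$, so distant $\xi_n$ are independent. Thus $\xi=N^{-1/2}\sum_n\xi_n$ also satisfies $\mathbb E\xi^2\le C/a$.

Now $\sigma=\langle\hat e,y\rangle+N^{-1/2}\sum_ne\cdot P_f(n)$. The difference $U=\sigma-\xi$ therefore depends only on $y$ and the dipoles, and fast jumps leave it unchanged.

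A slow jump $i$ changes $\sigma$ by $-2s_i\,e\cdot\lambda_i/\sqrt N$. It changes $Qy$ by the local field $-2s_iQ\lambda_i$, so it affects at most $C$ of the $\xi_n$. Detailed balance gives

$$\mathbb E\,\kappa_i(\xi_n\circ\theta_i)^2=\mathbb E\,\kappa_i\xi_n^2\le C/\tau_i.$$

Summing over the slow centers, $\mathcal D(U)\le Ca^2\Gamma$. With (10),

$$1-g(t)=\tfrac12\mathbb E[\sigma(t)-\sigma(0)]^2\le2\mathbb E\xi^2+2t\mathcal D(U),$$

and (i) is proved.

For the collapse bound (ii), we compare the sample with a stiffer one. Choose disjoint cubes $B$ of $\ell^3$ cells which cover all but a fraction $3\ell/L$ of the lattice. Let $H_B$ be the space of fields on $B$ which are orthogonal to $Du$ for all $u$ supported on the interior corners of $B$. This describes a block with a clamped surface. Let $\Pi_B$ be the projection on $H_B$, and put $z_B=\Pi_Bw$. Each leftover cell is treated as a block without interior corners.

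The direct sum of these spaces contains $H$, so $z=\Pi\sum_Bz_B$. Let a jump in $B$ change $z_B$ by $-2s_i\Pi_B\lambda_i$. This induces the correct change of $z$. Define $\tilde{\mathcal D}$ by (9), with the energy $\frac12\sum_B\|z_B\|^2$. If $X$ depends only on $z$, $s$ and $\lambda$, we can integrate over the additional Gaussian coordinates, on which a jump acts as a translation. The integral of a minimum is at most the minimum of the integrals, so

$$\tilde{\mathcal D}(X)\le\mathcal D(X).\tag{18}$$

In each cell of a full block, select $\rho$ centers with $\tau_i\le\tau$, and let $P_B$ be their eigenstrain. With $\hat e_B\in H_B$ the uniform field $e/\ell^{3/2}$, put

$$y_B=z_B-\Pi_BP_B,\qquad\sigma_B=\langle\hat e_B,z_B\rangle,\qquad X_B=\mathbb E[\sigma_B\,|\,y_B,\lambda].$$

Here $X_B$ is the stress that remains when the selected centers have equilibrated. Let $\mathcal G$ be the event that, at the given $y_B$ and $\lambda$, all configurations of these centers have a block energy of at most $K$. Define

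$$\psi_B=(\sigma_B-X_B)1_{\mathcal G},\qquad\varepsilon=\mathbb E(\sigma_B-\psi_B)^2=\mathbb EX_B^21_{\mathcal G}+\mathbb E\sigma_B^21_{\mathcal G^c}.\tag{19}$$

Condition on $y_B$, the dipoles, the unselected centers and all other blocks. On $\mathcal G$, the weights of the selected configurations are within a factor $e^K$ of uniform weights. For uniform signs, the variance of $X$ is at most $\frac14\sum_i$ of the mean of $(X\circ\theta_i-X)^2$. Comparing the weights on both sides, the conditional variance of $X$ is at most $\tau e^{2K}$ times the conditional form (9) of the selected centers. Since $\psi_B$ has conditional mean zero and $\mathbb E\psi_B^2\le1$,

$$|\mathbb E\,\psi_BX|\le e^K[\tau\tilde{\mathcal D}_B(X)]^{1/2},$$

where $\tilde{\mathcal D}_B$ contains the jumps in $B$.

Put $\psi=(\ell^3/N)^{1/2}\sum_B\psi_B$, summed over the full blocks. The Cauchy-Schwarz inequality, (18) and (11) give $|\mathbb E\,\psi\sigma_t|\le e^K(\tau/t)^{1/2}$. Given the dipoles, $\sigma-\psi$ is a sum of independent centered contributions of the blocks and leftover cells, so $\mathbb E(\sigma-\psi)^2\le\varepsilon+3\ell/L$. By (11),

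$$g(t)\le[(\varepsilon+3\ell/L)\,g(t)]^{1/2}+e^K(\tau/t)^{1/2}.$$

Bounding the geometric mean by the arithmetic mean,

$$g(t)\le\varepsilon+3\ell/L+2e^K(\tau/t)^{1/2}.\tag{20}$$

This inequality holds at every coupling strength. It reduces the problem to the equilibrium of one finite block.

We need a count of the self-stresses of that block. For $A\subset B$, let $d(A)$ be the dimension of the space of fields in $H_B$ which vanish outside $A$. For $\ell\ge2$,

$$d(A)\le\Big(3+\frac9{\ell-1}\Big)|A|.\tag{21}$$

To prove this, label the cells by $0\le n_\alpha<\ell$. For each $\alpha$, choose $n^*_\alpha\in\{1,\dots,\ell-1\}$ such that the layer $n_\alpha=n^*_\alpha$ contains at most $|A|/(\ell-1)$ cells of $A$. For a cell $n$ outside these three layers, its corner nearest to the cell $n^*$ is an interior corner. The other seven cells at that corner have a smaller distance $\sum_\alpha|n_\alpha-n_\alpha^*|$.

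The force balance along $\alpha$ at this corner contains the $\alpha\alpha$ stress of $n$ with a nonzero coefficient. It fixes this stress in terms of the off-diagonal stresses of $n$ and the stresses of closer cells. By induction on the distance, the field is determined by its off-diagonal stresses in $A$ and its diagonal stresses in the part of $A$ within the three layers. This gives (21).

Now fix $\ell>1+9/(r-3)$, so that $d(A)-r|A|\le-c$ for all nonempty $A$. Take $\rho=\lceil r\log_2a\rceil$ and $K=C_1\rho^2a^2$, with a large constant $C_1$.

Every configuration at the given $y_B$ has an energy of at most $\frac12(\|z_B\|+2\sum|\lambda_i|)^2$, where the sum runs over the selected centers. We apply Chebyshev's inequality to $\|z_B\|$ and Markov's inequality to $\exp(\sum|\lambda_i|/a)$. For large $C_1$, this gives $\operatorname{Prob}(\mathcal G^c)\le Ca^{-2}$. On $\mathcal G$ we have $\|y_B\|^2\le2K$, because $y_B$ is the average of $y_B+\Pi_BP_B'$ over all configurations.

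Let $M=\dim H_B$, and let $\varphi$ be the density of $y_B$ at given dipoles. It is an average of shifted standard Gaussians. The function $h=X_B\varphi$ is minus its derivative along $\hat e_B$. For $k\in H_B$, the Fourier transform of $\varphi$ is

$$e^{-\|k\|^2/2}\prod_i\cos\langle k,\lambda_i\rangle.$$

Parseval's identity and the Gaussian average over the dipoles give

$$\mathbb E\int h^2\le C\int_{H_B}\|k\|^2e^{-\|k\|^2}\prod_{n\in B}\Big(\frac{1+e^{-2a^2|k(n)|^2}}2\Big)^{\rho}dk.\tag{22}$$

By convexity, $[(1+x)/2]^\rho\le2^{-\rho}+x$ for $0\le x\le1$. Expanding the product, the right side of (22) is at most

$$C\sum_{A\subset B}2^{-\rho|A|}\int_{H_B}\|k\|^2\exp\Big(-\|k\|^2-2a^2\sum_{n\notin A}|k(n)|^2\Big)dk.$$

The quadratic form multiplying $a^2$ has a kernel of dimension $d(A)$, so the integral is at most $Ca^{d(A)-M}$. For empty $A$, it is at most $Ca^{-M-2}$. Hence

$$\mathbb E\int h^2\le Ca^{-M}\Big(a^{-2}+\sum_{A\ne\emptyset}a^{d(A)-r|A|}\Big)\le Ca^{-M-c}.\tag{23}$$

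The ball $\|y_B\|^2\le2K$ has the volume $C(\rho a)^M$. The Cauchy-Schwarz inequality on this ball gives

$$\mathbb E|X_B|1_{\mathcal G}\le C(\rho a)^{M/2}a^{-(M+c)/2}\le Ca^{-c/4}.$$

Since $\mathbb EX_B^4\le\mathbb E\sigma_B^4=3$, Hölder's inequality in (19) yields

$$\varepsilon\le3^{1/3}\big(\mathbb E|X_B|1_{\mathcal G}\big)^{2/3}+\big[3\operatorname{Prob}(\mathcal G^c)\big]^{1/2}.$$

Thus $\varepsilon\le Ca^{-c}$, with a smaller $c$. Inserting this into (20) proves (ii).

The two counts (13) and (21) also determine how cooperative the collapse is. Let each cell have $\lceil r\log_2a\rceil$ mobile centers, with $r>3$. Consider a fixed set $A$ with $|A|^{1/3}<3/(r-3)$, all other cells being frozen.

A rearrangement $\delta$ with $\|\Pi\delta\|\le a^\eta$ has $\|Q\delta\|\le Ca^\eta$. By (13) and the union bound used for (16), the probability that one exists is at most

$$C\sum_{\emptyset\ne A'\subset A}a^{\,r|A'|-(1-\eta)(3|A'|+3|A'|^{2/3})}.$$

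For small $\eta>0$, this tends to zero. The energy cost of a rearrangement is $\frac12\|\Pi\delta\|^2+\langle z,\Pi\delta\rangle$, and the second term involves at most $6|A|$ standard Gaussian components of $z$. With probability tending to one, every rearrangement in $A$ therefore costs at least $\frac14a^{2\eta}k_BT$.

On the other hand, we have just seen that a cube with $\ell>1+9/(r-3)$ loses its shear stress even if its surface is clamped. Since $r/3=S/S_M$, the edge $\ell_c$ of the smallest relaxing cube obeys

$$\frac{S_M}{S-S_M}\le\ell_c\le2+\frac{3S_M}{S-S_M}\tag{24}$$

in the limit of large $a$. In particular, a single cell is locked for $r<6$. For $r>6$ it relaxes, by (23) with $\ell=1$ and $d=6$. The interaction between cells thus halves the number of centers needed for the breakdown.

We can now compare with eq. (1). In our units, the relaxation strength of isolated wells defined in ref. [4] is

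$$F(V)=\sum_{V_i\le V}\mathbb E\,\frac{\langle\hat e,\lambda_i\rangle^2}{\cosh^2(\Delta_i/2)}.\tag{25}$$

At given dipoles, $\Delta_i/2$ is Gaussian, with mean and variance both equal to $\gamma_i=\|\Pi\lambda_i\|^2$. Shifting the Gaussian gives

$$\mathbb E\big[\cosh^{-2}(\Delta_i/2)\,\big|\,\lambda\big]=e^{-\gamma_i/2}\,\mathbb E\big[1/\cosh(\sqrt{\gamma_i}\,Z)\,\big|\,\lambda\big]\le e^{-\gamma_i/2},$$

where $Z$ is a standard Gaussian. For a single cell, (13) gives full rank, so $\gamma_i\ge c|\lambda_i|^2$. The probability density of $\lambda_i$ is at most $Ca^{-6}$. Therefore

$$F(V_M)\le Ca^{-6}\ln a\longrightarrow0.\tag{26}$$

The modulus collapses although almost every well, taken alone, is too asymmetric to respond. This confirms the physical hypothesis of refs. [4,5] within the model. The enhancement by the interaction, however, is not a factor of three. It grows without bound.

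The opposite limit can be solved as well. Let each cell have $\rho$ centers in all. The quantity $Y=\sigma-\langle\hat e,P\rangle$ is conserved, with $\mathbb E\sigma Y=1$ and $\mathbb EY^2=1+\rho a^2$. As in Mazur's inequality [21], $1=\mathbb E\sigma_{t/2}Y$ implies

$$g(t)\ge\frac1{1+\rho a^2}\tag{27}$$

for every $a$, $L$ and $t$.

For an upper bound, use (20) with $\ell=1$, where there are no leftover cells and the term $3\ell/L$ is absent. Letting first $t$ and then $K$ tend to infinity gives $g(\infty)\le\mathbb EX_B^2$, uniformly in $L$.

Now let $a\to0$ at fixed $x=\rho a^2$. Then $F\to x$ by (25). By the central limit theorem, $P_B$ at given dipoles becomes Gaussian with variance $x$ in every direction. So $\varphi$ and its derivative converge pointwise to those of a Gaussian with variance $1+x$, and $X_B$ tends to $\langle\hat e_B,y_B\rangle/(1+x)$. The fourth moment of $X_B$ is bounded, so $\mathbb EX_B^2\to1/(1+x)$. Together with (27),

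$$g(\infty)\longrightarrow\frac1{1+F}.\tag{28}$$

For weak dipoles the compliances add, as assumed in ref. [7]. Table I summarizes the comparison. Within the model, no rule of the form $F(V_M)=\text{const}$ can hold. The modulus collapses at arbitrarily small $F$ for strong dipoles, and it survives arbitrarily large $F$ for weak ones.

Table I: Relaxed shear modulus and condition for its breakdown.

| treatment | $G(t)/G$ | breakdown at |
|---|---|---|
| mean field, modulus [4,5] | $(1-3F)^{1/3}$ | $F=1/3$ |
| mean field, compliance [5] | $1-F$ | $F=1$ |
| lattice, weak dipoles | $1/(1+F)$ | no finite $F$ |
| lattice, strong dipoles | step from 1 to 0 | $S=\frac32k_B\ln(E_d/k_BT)$, with $F\to0$ |

The entropy rule also suggests a reason for the fragility trend noted in ref. [5]. Put $\tau_M=\tau_0\exp(V_M/k_BT)$ and $m=\partial\log_{10}\tau_M/\partial(T_g/T)$ at $T_g$. Differentiating (8) at fixed $E_d$ and fixed $S(V)$ gives

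$$m=\log_{10}\frac{\tau_M}{\tau_0}\left[1+\frac{3k_B}{2V_MS'(V_M)}\right].\tag{29}$$

At given $a$, $f_0$ is proportional to $S'$. A high fragility then goes with a small $V_Mf_0(V_M)$, as found there for four glass formers, without any growth of the number of centers with temperature. Equation (29) is heuristic, because it uses (8) beyond the leading order which we have proved.

The proofs have definite limits. The step is sharp only for $k_BT\ll E_d\ll V_*/\ln^2a$, and we have not estimated the constants for the moderate couplings of real liquids. The dipoles are Gaussian, the wells have no asymmetry of their own, and the number three counts the independent stresses per cell of this particular lattice. Since the background is frozen, the modulus falls to a small value, bounded below by (27), and the final viscous flow is not described. Within these limits, the breakdown of the shear modulus by the elastic dipole interaction is established in three dimensions, and its position is fixed by the entropy of the mobile wells.
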